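\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\zerohat}{\hat{0}}
\newcommand{\onehat}{\hat{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname*{lcm}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Main results}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Jordan blocks and diagonalizability for random walks on semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown proved that every random walk on a left-regular band has a
diagonalizable transition matrix.  We extend this theorem to all
finite bands by bounding the Jordan blocks.  For a band of depth $d$
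and an eigenvalue of height $h$, the blocks of the chamber walk have
size at most $\sum_{j<d}\binom{h-1}{j}$.  Brown's theorem is the case
$d=1$, and the bound is attained for every $d$ and every support
lattice.  We also determine all finite monoids, and all their real
representations, for which every random walk is diagonalizable.  The
monoids for which this holds over $\R$ in every representation are the
semilattices of left-zero semigroups, right-zero semigroups, and
elementary abelian $2$-groups.  As an example, we find the minimal
polynomial of the analogue of the Tsetlin library on the free band,
for arbitrary positive weights.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A random walk on a finite semigroup is usually not reversible, and its
transition matrix need not be diagonalizable.  Brown~\cite{Br1} showed
that it is diagonalizable, for every choice of weights, if the
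semigroup is a left-regular band.  This explained the corresponding
result of Brown and Diaconis~\cite{BD} for the hyperplane walks of
Bidigare, Hanlon, and Rockmore~\cite{BHR}.  The eigenvalues have since
been computed for much larger classes of semigroups.  Here we take up
the other half of Brown's theorem.  We find what replaces
diagonalizability for an arbitrary band, and we find exactly which
semigroups retain it.

\subsection{Random walks on bands}

Let a finite monoid $S$ act on the left of a finite set $\Omega$, and
let $\{w_x\}$ be a probability distribution on $S$.  The associated
walk moves from $s\in\Omega$ to $xs$ with probability $w_x$.  Up to
transposition, its transition matrix is the matrix of
$w=\sum_x w_xx\in\R S$ acting on $\R\Omega$.

The monoid $S$ is a \emph{band} if $x^2=x$ for all $x$.  It is a
\emph{left-regular band}, or LRB, if also $xyx=xy$.  Every band has a
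support lattice $L$ and a support map $\supp\colon S\to L$.  The
\emph{chamber walk} is the walk on a minimal left ideal $C$, and we
write $P$ for its transition matrix.  It has an eigenvalue
\begin{equation}\label{e:lambda}
\lambda_X=\sum_{\supp y\le X}w_y
\end{equation}
for each $X\in L$.  The algebraic multiplicities $m_X\ge0$ are
determined by $\sum_{Y\ge X}m_Y=\abs{xC}$, where $\supp x=X$.  For LRBs
these facts, together with the diagonalizability of $P$, form the main
theorem of~\cite{Br1}.  The eigenvalues and multiplicities for general
bands are in~\cite{Br2}.

\subsection{Example: A rectangular band}\label{sub:rect}

Let $S=\{1,x,y,xy,yx\}$, where $x$ and $y$ are idempotents with $xyx=x$
and $yxy=y$.  For $w=(x+y)/2$ we have $w^3=w^2\ne w$, so the walk on
$S$ is not diagonalizable.  Adjoining the constant maps of the set $S$
turns it into a chamber walk on a larger band.  We will see that, for
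bands, this example is the only obstruction to diagonalizability.

\subsection{Example: The free band}

Put weight $1/n$ on each generator of the free LRB on $n\ge2$ letters.
The chamber walk is the Tsetlin library, and $w$ has a minimal
polynomial with simple roots.  If we use the free band instead, the
minimal polynomial of $nw$ becomes
\begin{equation}\label{e:uniform}
z^{2^{n-1}}(z-1)^{2^{n-2}}\prod_{r=2}^{n}(z-r)^{2^{n-r}}.
\end{equation}
Thus Jordan blocks can be exponentially large in the length of $L$.

\subsection{The main results}

Bands are classified by a parameter that we call \emph{depth}.  The
LRBs are the bands of depth at most $1$.  The \emph{height} of an
eigenvalue $\lambda$ is the greatest length of a chain in $L$ starting
at an element $X$ with $\lambda_X=\lambda$.

\begin{main}[Informal statement]
For a band of depth $d$, the Jordan blocks of $P$ belonging to an
eigenvalue of height $h\ge1$ have size at most
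\[
\binom{h-1}{0}+\binom{h-1}{1}+\dots+\binom{h-1}{d-1},
\]
and this is best possible for every $d$ and every $L$.  Moreover, all
random walks of a finite monoid are diagonalizable over $\R$ if and
only if the monoid is a semilattice of left-zero semigroups, right-zero
semigroups, and elementary abelian $2$-groups.
\end{main}

The precise statements are in Section~\ref{s:main}.  They cover
arbitrary coefficient fields in the first case, and individual
representations and diagonalizability over $\CC$ in the second.

\subsection{Earlier work}

Steinberg~\cite{St1} computed eigenvalues and multiplicities for all
semigroups that are triangularizable over $\CC$.  Ayyer, Schilling,
Steinberg, and Thi\'ery \cite[Theorem~4.3]{ASST} extended Brown's
diagonalizability theorem to $\mathcal R$-trivial monoids, under a
hypothesis on the weights.  Their result concerns particular weights
and so is complementary to our classification.

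For general bands, the only earlier bound on Jordan blocks that we know
comes from Brown's proof \cite[Theorem~B1]{Br2} that the kernel of
$\R S\to\R L$ is nilpotent.  As recorded in~\cite{St3}, it gives the
exponent $2^{n+1}+1$, where $n$ is the length of $L$.  A similar
doubling occurs in the bound of Dlab and Ringel~\cite{DR} on the Loewy
length of a quasi-hereditary algebra.

Our annihilating polynomials reduce, for $d=1$, to those in Steinberg's
short proof of Brown's theorem~\cite{St2}.  The idea of studying the
poles of the generating function for the powers of $w$ is taken from
\cite[Section~8]{Br1}.  Our extremal bands are iterated
Karnofsky--Rhodes expansions (see~\cite{RS}).  They are modeled on the
solutions of the word problem for free and relatively free
bands~\cite{GR,GP}.

\subsection{Organization of the paper}

Section~\ref{s:bands} contains the definitions and
Section~\ref{s:main} the statements.  The upper bounds are proved in
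Section~\ref{s:upper} and shown to be sharp in Section~\ref{s:sharp}.
Section~\ref{s:free} treats the free band.  The classification is
proved in Section~\ref{s:semisimple}, which can be read directly after
Section~\ref{s:upper}.

\subsection*{Convention}

Bands are finite and have an identity.  Their subsemigroups need not
have one.  Modules are finite-dimensional.

\section{Bands and unions of groups}\label{s:bands}

\subsection{Supports}\label{sub:supports}

We use the following standard facts; see \cite[Chapters 2--4]{CP}.  Let
$S$ be a finite monoid that is a union of groups, for example a band.
Its principal two-sided ideals, ordered by reverse inclusion, form a
lattice $L$ with least element $\zerohat$ and greatest element
$\onehat$.  The map $\supp x=SxS$ satisfies
\[
\supp xy=\supp x\vee\supp y.
\]
Each \emph{component} $S_X=\{x:\supp x=X\}$ is a completely simple
semigroup.  It is the disjoint union of the groups $G_a=aS_Xa$, where
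$a$ ranges over its idempotents.  Given idempotents $a,a'\in S_X$,
there is an idempotent $b\in S_X$ with
\begin{equation}\label{e:link}
ab=a,\quad ba=b,\qquad a'b=b,\quad ba'=a'.
\end{equation}

A completely simple semigroup of idempotents is a \emph{rectangular
band}, that is, a set $I\times\Lambda$ with product
$(i,j)(i',j')=(i,j')$.  It is a \emph{left-zero} semigroup if
$\abs\Lambda=1$ and a \emph{right-zero} semigroup if $\abs I=1$.  In a
band we therefore have
\begin{equation}\label{e:delete}
xyc=xc\qquad\text{if }\supp y\le\supp x=\supp c,
\end{equation}
because $xyc=x(xy)c$ is a product within one component.  The minimal
left ideals of a band are the sets $Sc$ with $\supp c=\onehat$.  They
are left-zero semigroups, and they are isomorphic as $S$-sets.

\subsection{Depth}

Call a surjective homomorphism of bands $S\to T$ a \emph{left-zero
quotient} if $xy=x$ whenever $x$ and $y$ have the same image.  Such a
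map identifies the two support lattices.  Indeed, if the images of $x$
and $y$ have equal support, then $x$ and $xyx$ have equal images, so
$xyx=x$; similarly $yxy=y$.

The bands of \emph{depth $0$} are the commutative ones.  For $d\ge1$,
we say that $S$ has \emph{depth at most $d$} if it has a left-zero
quotient $T$ whose opposite band $T^\op$ has depth at most $d-1$.
Depth at most $1$ means that every component is a left-zero semigroup,
which is equivalent to $S$ being a LRB.

We also allow $d=\infty$, with $\infty-1=\infty$.  Every band has depth
at most $\infty$, with $T=S$.

\section{Statement of the main theorems}\label{s:main}

\subsection{Jordan blocks}

For $0\le d\le\infty$ and $h\ge0$, put
\[
N_d(h)=\sum_{0\le j<d}\binom hj.
\]
Thus $N_0(h)=0$, $N_1(h)=1$, $N_2(h)=h+1$, and $N_\infty(h)=2^h$.

\begin{theorem}\label{t:main}
Let $1\le d\le\infty$.

\textup{(a)} Let $S$ be a band of depth at most $d$, and let $w$ be a
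probability distribution on $S$.  Let $\lambda\ne1$ be one of the
numbers \eqref{e:lambda}, and let $h$ be the greatest length of a chain
$X_0<\dots<X_h=\onehat$ in $L$ with $\lambda_{X_0}=\lambda$.  Then the
Jordan blocks of $P$ for $\lambda$ have size at most $N_d(h-1)$.  On an
arbitrary $\R S$-module, the Jordan blocks of $w$ for $\lambda$ have
size at most $N_d(h)$, and those for the eigenvalue $1$ have size $1$.

\textup{(b)} Let $L$ be any finite lattice with any strictly positive
probability distribution.  There are a band $S$ of depth at most $d$
with support lattice $L$, and a lift $w$ of this distribution to $S$,
for which the bounds in \textup{(a)} are attained for all $\lambda$
simultaneously, by $P$ and by the module $\R S$ respectively.
\end{theorem}

For $d=1$, part (a) is Brown's diagonalizability theorem.

We will deduce Theorem~\ref{t:main} from a statement about an arbitrary
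field $k$ and an arbitrary $w\in kS$.  Define $\lambda_X$ by
\eqref{e:lambda}, and put $w_{\le X}=\sum_{\supp y\le X}w_yy$.  Fix a
subset $M\subseteq L$ that contains $\zerohat$, is closed under joins,
and contains $\supp x$ whenever $w_x\ne0$.  We can always take $M=L$.
The smallest choice is denoted $L_w$.

For $X\in M$ define monic polynomials in $z$ recursively by $p_{0,X}=1$
and
\begin{equation}\label{e:recursion}
q_{d,X}=\lcm_{Y\in M,\ Y<X}p_{d,Y}\quad(d\ge0),\qquad
p_{d,X}=(z-\lambda_X)\,q_{d,X}\,q_{d-1,X}\quad(d\ge1).
\end{equation}
An empty least common multiple is $1$.

\begin{theorem}\label{t:poly}
Let $k$ be a field and $1\le d\le\infty$.

\textup{(a)} If $S$ is a band of depth at most $d$ and $w\in kS$, then
$p_{d,X}(w_{\le X})=0$ for all $X\in M$.  If $\onehat\in M$, then
$(w-\lambda_{\onehat})\,q_{d,\onehat}(w)$ annihilates $kC$.

\textup{(b)} For every finite lattice $L$ and every function
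$X\mapsto\lambda_X$ from $L$ to $k$, there are such $S$ and $w$ for
which, with $M=L$, the minimal polynomial of $w_{\le X}$ is $p_{d,X}$
for every $X$, and that of $w$ on $kC$ is
$(z-\lambda_{\onehat})\,q_{d,\onehat}$.
\end{theorem}

\begin{remark}
Theorem~\ref{t:main} gives the optimal bound for chamber walks in every
variety of band monoids.  Let $\B_d$ be the class of bands of depth at
most $d$.  By Wismath's classification (\cite{Wi}; see also
\cite{KW}), the finite members of a proper nontrivial variety form one
of the classes $\B_d$, $\B_d^\op$, $\B_d\cap\B_d^\op$.  Each of these
lies between $\B_d$ and $\B_{d+1}^\op$ for some $d\ge0$.

A band in $\B_{d+1}^\op$ maps onto a band in $\B_d$ with right-zero
fibers.  This map is injective on the left-zero semigroup $C$, so the
two bands have the same chamber walks.  The optimal bound for the
variety is therefore $N_d(h-1)$.  (For $d=0$ there is only one
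chamber.)  For the walk on all of $S$, we do not claim an optimal bound
in the classes $\B_d\cap\B_d^\op$.
\end{remark}

\subsection{Diagonalizability}

We now consider all finite monoids.  A monoid acting on a vector space
can be replaced by its image, so we work with monoids of operators.

\begin{theorem}\label{t:criterion}
Let $K$ be $\R$ or $\CC$, and let $S$ be a finite monoid of linear
operators on a finite-dimensional real vector space $V$.  The following
are equivalent:
\begin{enumerate}
\item[(i)] Every convex combination of elements of $S$ is
diagonalizable over $K$.
\item[(ii)] $S$ is a union of groups, and for each component $S_X$
there is an $S_X$-invariant decomposition $V=V_1\oplus V_2$ with the
following properties.  On $V_1$ the elements of $S_X$ are invertible,
and their real span is a product of copies of $\R$ \textup{(}if
$K=\R$\textup{)} or of division algebras \textup{(}if
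$K=\CC$\textup{)}.  On $V_2$ they satisfy $x^2=x$ and $(x-y)^2=0$.
\end{enumerate}
If $K=\R$, these are also equivalent to:
\begin{enumerate}
\item[(iii)] $x+y$ is diagonalizable over $\R$ for all $x,y\in S$.
\end{enumerate}
\end{theorem}

Condition (ii) examines one component at a time.  It places no
restriction on how the components act on one another.

\begin{corollary}\label{c:class}
Let $S$ be a finite monoid.  Every random walk of $S$ on every finite
$S$-set is diagonalizable over $\R$ if and only if $S$ is a union of
groups and each component is a left-zero semigroup, a right-zero
semigroup, or an elementary abelian $2$-group.  The same holds over
$\CC$, with the allowed groups being the abelian groups and the groups
$Q_8\times(\mathbb Z/2)^m$.
\end{corollary}

\begin{corollary}\label{c:set}
Let a band $S$ act on a finite set $\Omega$, for example on its
chambers.  Every walk of $S$ on $\Omega$ is diagonalizable if and only
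if $\{xs,ys\}=\{xys,yxs\}$ for all $s\in\Omega$ and all $x,y\in S$ of
equal support.
\end{corollary}

LRBs are the special case of Corollary~\ref{c:class} in which all
components are left-zero.  Mixed examples are easy to make.  The class
is closed under taking opposites, and under adjoining any finite
$S$-set as a new left-zero minimal ideal.  Alternating these two
operations gives monoids that are neither $\mathcal R$-trivial nor
$\mathcal L$-trivial.  When the groups are abelian, the eigenvalues and
multiplicities are given by~\cite{St1}.

\section{Annihilating polynomials}\label{s:upper}

\subsection{Two lemmas}

Let $S$ be a union of groups.  The algebra $kS=\bigoplus_XkS_X$ is
graded by $(L,\vee)$.  So is its quotient $A=\bigoplus_XA_X$ by any
homogeneous ideal.  Discarding the homogeneous parts of degree
$\nleq X$ is an algebra homomorphism
\[
\pi_X\colon A\to A_{\le X}=\bigoplus_{Y\le X}A_Y,
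\]
and $\pi_X(w)=w_{\le X}$.

\begin{lemma}\label{l:top}
Let $X\in M$, and let $q$ be a polynomial with $q(w_{\le Y})=0$ in $A$
for all $Y<X$ in $M$.  Then $q(w_{\le X})\in A_X$.
\end{lemma}

\begin{proof}
The nonzero homogeneous parts of $q(w_{\le X})$ have degrees $Y\in M$
with $Y\le X$.  For $Y<X$, the part of degree $Y$ vanishes because
$\pi_Y(q(w_{\le X}))=q(w_{\le Y})=0$.
\end{proof}

\begin{lemma}\label{l:kill}
Suppose that $S$ is a band and $A=kS$.  Let $X$ and $q$ be as in
Lemma~\ref{l:top}, and let $f=(z-\lambda_X)q$.  Then
\[
f(w_{\le X})\,c=c\,f(w_{\le X})=0\qquad\text{for all }c\in S_X.
\]
Consequently $(qf)(w_{\le X})=0$.
\end{lemma}

\begin{proof}
By \eqref{e:delete}, $x(w_{\le X}-\lambda_X)c=0$ for all $x,c\in S_X$.
By Lemma~\ref{l:top}, we may replace either $x$ or $c$ by
$q(w_{\le X})$.  This proves the displayed equations.  Substituting
$q(w_{\le X})$ for $c$ in them gives the last assertion.
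\end{proof}

\subsection{Proof of Theorem \ref{t:poly}(a)}

Fix $L$ and $M$.  We use induction on $X\in M$, for all $d$, $S$, and
$w$ at once.  Let $S\to T$ be a left-zero quotient such that $T^\op$
has depth at most $d-1$.  The image of $w$ in $kT$ has the same numbers
$\lambda_Y$.  Put $f=(z-\lambda_X)q_{d-1,X}$.  We claim that
\begin{equation}\label{e:right}
c\,f(w_{\le X})=0\qquad\text{for all }c\in S_X.
\end{equation}

First, the left side maps to $0$ in $kT$.  If $d=1$, this holds because
$T=L$ and $f=z-\lambda_X$.  If $d\ge2$, it follows from the induction
hypothesis and Lemma~\ref{l:kill}, both applied to $T^\op$.

Second, the left side is a linear combination of elements $cy$ with
$\supp y\le X$, and the map $S\to T$ is injective on these.  For if
$cy$ and $cy'$ have the same image, then $cy=(cy)(cy')=cy'$ by
\eqref{e:delete}.  This proves \eqref{e:right}.

The induction hypothesis for $S$ and Lemma~\ref{l:top} give
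$q_{d,X}(w_{\le X})\in kS_X$.  Hence \eqref{e:right} yields
\[
p_{d,X}(w_{\le X})=q_{d,X}(w_{\le X})\,f(w_{\le X})=0.
\]
The assertion about $kC$ now follows from Lemma~\ref{l:kill} with
$X=\onehat$ and $q=q_{d,\onehat}$.  \qed

\subsection{Proof of Theorem \ref{t:main}(a)}\label{sub:exponents}

Take $M=L_w$.  If $Y<X$ in $L_w$, then some element of positive weight
has support $\le X$ but $\nleq Y$.  Therefore
\begin{equation}\label{e:increasing}
\lambda_Y<\lambda_X\qquad\text{whenever }Y<X\text{ in }L_w.
\end{equation}

For $d\ge1$, the roots of $p_{d,X}$ are the $\lambda_Y$ with $Y\le X$
in $M$.  For such a root $\lambda$, let $h_X$ be the greatest length of
a chain in $M$ that ends at $X$ and starts at some $Y$ with
$\lambda_Y=\lambda$.  We show by induction on $X$ that $\lambda$ has
multiplicity $N_d(h_X)$ in $p_{d,X}$.  This is trivial for $d=0$, so
let $d\ge1$.

If $\lambda=\lambda_X$, then $h_X=0$ and the multiplicity is $1$, by
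\eqref{e:increasing}.  Otherwise the maximum of $h_Y$, over those $Y<X$
for which it is defined, is $h_X-1$.  So $\lambda$ has multiplicity
$N_d(h_X-1)$ in $q_{d,X}$, and its multiplicity in $p_{d,X}$ is
\[
N_d(h_X-1)+N_{d-1}(h_X-1)=N_d(h_X)
\]
by Pascal's rule.

Let $Z$ be the greatest element of $L_w$, so that $w=w_{\le Z}$ and
$\lambda_Z=1$.  Then $p_{d,Z}(w)=0$, and $1$ is a simple root of
$p_{d,Z}$.  Let $\lambda\ne1$ be another root.  If $Z=\onehat$, then
$h_Z\le h$, and the two bounds follow from the two assertions of
Theorem~\ref{t:poly}(a).  If $Z<\onehat$, then $h_Z\le h-1$, and both
bounds follow from $p_{d,Z}(w)=0$.  \qed

\section{Examples: Bands that attain the bounds}\label{s:sharp}

\subsection{The construction}\label{sub:construction}

Fix a finite lattice $L$, with $\zerohat\ne\onehat$ to avoid a trivial
case.  Take an alphabet $\A$ with three letters of support $X$ for each
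$X\in L$.  The support of a word $u\in\A^*$ is the join of the supports
of its letters.  We write $\abs u$ for its length and $u^*$ for its
reversal.

Let $T$ be a band with support lattice $L$, and let
$\phi\colon\A^*\to T$ be a surjective homomorphism that preserves
supports.  Put
\[
J(u)=\{(\phi(v),a): a\in\A,\ va\text{ is a prefix of }u,\
\supp a\nleq\supp v\}.
\]
Then
\[
J(uv)=J(u)\cup\{(\phi(u)t,a):(t,a)\in J(v),\
\supp a\nleq\supp\phi(u)t\}.
\]
Hence equality of the pairs $(J(u),\phi(u))$ is a congruence on $\A^*$.
Denote the finite quotient by $\widehat T$.  If $\supp v\le\supp u$,
then $J(uv)=J(u)$.  It follows that $\widehat T$ is a band and that
$\widehat T\to T$ is a left-zero quotient.

We now define bands $S^{(d)}$, writing $[u]_d$ for the image of $u$ in
$S^{(d)}$.  Start with $S^{(0)}=L$.  For $d\ge1$ let
$S^{(d)}=\widehat T$, where $T$ is the opposite of $S^{(d-1)}$ and
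$\phi(u)=[u^*]_{d-1}$.  Then $S^{(d)}$ has support lattice $L$ and
depth at most $d$.

Let $u$ be a word of support $X\ne\zerohat$.  Let $u_0$ be its longest
prefix of support $<X$, and let $\alpha(u)$ be the letter after $u_0$.
Let $u_1$ be its longest suffix of support $<X$, and let $\beta(u)$ be
the letter before $u_1$.

In $J(u)$, the pair whose first entry has the largest support is
$(\phi(u_0),\alpha(u))$, and the other pairs form $J(u_0)$.  So for
$d\ge1$ the element $[u]_d$ determines $\alpha(u)$ and $[u_0]_d$.  It
also determines $[u^*]_{d-1}$.  For $d\ge2$ it therefore determines
$\beta(u)$ and $[u_1^*]_{d-1}$.

\subsection{Denominators}

The \emph{denominator} of a vector-valued rational function of $z$ is
the monic least common denominator of its coordinates.  Applying a
linear map replaces the denominator by a divisor of it.

\begin{lemma}\label{l:resolvent}
Let $v$ be an element of a nonzero finite-dimensional $k$-algebra, with
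minimal polynomial $\mu$, and let
$g=(z-v)^{-1}=\sum_{m\ge0}v^mz^{-m-1}$.  For $c$ in any module, the
denominator of $gc$ is the monic generator of $\{f:f(v)c=0\}$.  In
particular $g$ has denominator $\mu$.  The coordinates of $\mu g$ have
no common factor.
\end{lemma}

\begin{proof}
The series $f(z)gc$ is a polynomial plus $g\,f(v)c$.  The latter has
only negative powers of $z$, and it vanishes exactly when $f(v)c=0$.
This gives the first two assertions.  A common factor of the
coordinates of $\mu g$ divides $\mu$, since $(z-v)\mu g=\mu\cdot1$.  It
is constant by the minimality of the denominator.
\end{proof}

The last assertion shows that denominators multiply when we take tensor
products of such functions $g$.  Indeed, over an algebraic closure of
$k$, the numerators $\mu g$ are nonzero at every point, and so is their
tensor product.

\subsection{Proof of Theorems \ref{t:poly}(b) and \ref{t:main}(b)}

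By \eqref{e:recursion} and induction, $p_{d,X}=p_{\infty,X}$ for all
$X$ once $d$ exceeds the length of $L$.  So we may assume that $d$ is
finite.

Give the letters weights $w_a\in k$ such that at least two letters of
each support have nonzero weight.  The third letter lets us realize any
function $X\mapsto\lambda_X$, by M\"obius inversion.  For
Theorem~\ref{t:main}(b), divide the given mass at $X$ equally among the
three letters.

Let $w=\sum_aw_a[a]_d$, and let $\mu_{d,X}$ be the minimal polynomial
of $w_{\le X}$ in $kS^{(d)}$.  We know that $\mu_{d,X}$ divides
$p_{d,X}$.  We prove equality for all $d\ge1$ by induction on $X$.  The
case $X=\zerohat$ is clear.

For a word $u$, let $\langle u\rangle$ be $z^{-\abs u-1}$ times the
product of the weights of its letters.  Then
\[
(z-w_{\le X})^{-1}=\sum_{\supp u\le X}\langle u\rangle[u]_d,
\qquad
\sum_{\supp u\le X}\langle u\rangle=\frac1{z-\lambda_X}.
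\]
Let $X\ne\zerohat$, and put
\[
g_{d,<X}=\sum_{\supp u<X}\langle u\rangle[u]_d.
\]
This is the inverse of $z-w_{\le X}$ in the quotient of $A_{\le X}$ by
$A_X$, where $A=kS^{(d)}$.  An element of $A_{\le X}$ vanishes in that
quotient exactly when it is killed by every $\pi_Y$ with $Y<X$.  So, by
Lemma~\ref{l:resolvent} and the induction hypothesis, $g_{d,<X}$ has
denominator $\lcm_{Y<X}\mu_{d,Y}=q_{d,X}$.

Choose distinct letters $a,b$ of support $X$ and nonzero weight.
Define a linear map $\Psi$ by $\Psi[u]_d=[u_0]_d$ if $\supp u=X$ and
$\alpha(u)=a$, and $\Psi[u]_d=0$ otherwise.  The words in the first
case are those of the form $u_0av$ with $\supp u_0<X$ and
$\supp v\le X$, and this factorization is unique.  Hence
\begin{equation}\label{e:psi}
\Psi\bigl((z-w_{\le X})^{-1}\bigr)=\frac{w_a}{z-\lambda_X}\,g_{d,<X}.
\end{equation}
The right side has denominator $(z-\lambda_X)q_{d,X}$.  This settles
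the case $d=1$.

For $d\ge2$, define $\Phi[u]_d=[u_0]_d\otimes[u_1^*]_{d-1}$ if
$\supp u=X$, $\alpha(u)=a$, and $\beta(u)=b$.  Put $\Phi[u]_d=0$
otherwise.  This is well defined by Section~\ref{sub:construction}.  In
a word of the first kind, $b$ does not occur in $u_0a$, because $b$ has
support $X$ and $b\ne a$.  These words are therefore exactly the words
\[
u_0\,a\,v\,b\,u_1,\qquad \supp u_0<X,\quad\supp u_1<X,\quad\supp v\le X,
\]
again with a unique factorization.  Reversal preserves
$\langle\,\cdot\,\rangle$, so
\[
\Phi\bigl((z-w_{\le X})^{-1}\bigr)
=\frac{w_aw_b}{z-\lambda_X}\;g_{d,<X}\otimes g_{d-1,<X}.
\]
The right side has denominator $(z-\lambda_X)q_{d,X}q_{d-1,X}=p_{d,X}$.
Thus $p_{d,X}$ divides $\mu_{d,X}$, which completes the induction.

For the chambers, take $X=\onehat$ and $C=S^{(d)}[b]_d$.  If
$\supp u<\onehat$, then $\alpha(ub)=b$.  Hence $\Psi[ub]_d=\Psi[u]_d$
for every word $u$, and $\Psi((z-w)^{-1}[b]_d)$ is again the right side
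of \eqref{e:psi}.  By Lemma~\ref{l:resolvent}, the minimal polynomial
of $w$ on $kC$ is divisible by $(z-\lambda_{\onehat})q_{d,\onehat}$.
By Theorem~\ref{t:poly}(a), the two are equal.

This proves Theorem~\ref{t:poly}(b).  For a strictly positive
distribution we have $L_w=L$, and Theorem~\ref{t:main}(b) follows from
the multiplicities computed in Section~\ref{sub:exponents}.  \qed

\section{Example: The free band}\label{s:free}

Let $S$ be the free band with identity on $[n]=\{1,\dots,n\}$.  Its
support lattice consists of the subsets of $[n]$, the support of a word
being its set of letters.  We keep the notation $u_0$, $\alpha(u)$,
$\beta(u)$, $u_1$, $\langle u\rangle$.  Green and Rees~\cite{GR} proved
that $S$ is finite.  They also proved that nonempty words $u,v$ are
equal in $S$ if and only if $\alpha(u)=\alpha(v)$,
$\beta(u)=\beta(v)$, and $u_0=v_0$, $u_1=v_1$ in $S$.  Equal words have
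the same first letter and the same last letter.

Put positive weights $w_a$, with sum $1$, on the generators.  Now only
the atoms of $L$ carry weight, and the block sizes depend on
coincidences among the eigenvalues.

\begin{theorem}\label{t:free}
Let $\lambda\ne1$ be one of the numbers $\lambda_Y=\sum_{a\in Y}w_a$,
and let $r$ be the least size of a set $Y$ with $\lambda_Y=\lambda$.
The largest Jordan block of $w$ on $\R S$ for $\lambda$ has size
$2^{n-r}$ if
\begin{itemize}
\item[$(*)$] $r\ge2$, and there are $r$-element sets $Y,Y'$ with
$\abs{Y\cup Y'}=r+1$ and $\lambda_Y=\lambda_{Y'}=\lambda$.
\end{itemize}
Otherwise it has size $2^{n-r-1}$.  If $r\le n-2$, the largest Jordan
block of $P$ for $\lambda$ is exactly half as large.
\end{theorem}

For uniform weights, $(*)$ holds whenever $r\ge2$.  This gives
\eqref{e:uniform}.

\begin{proof}
Let $g_X=\sum_{\supp u=X}\langle u\rangle u$, and let $e(X)\ge0$ be the
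order of its pole at $\lambda$.  Let $E_j$ be the maximum of $e(X)$
over $\abs X\le j$.  By Lemma~\ref{l:resolvent}, $E_j$ is the greatest
multiplicity of $\lambda$ in the minimal polynomial of any $w_{\le X}$
with $\abs X\le j$.  We want to find $E_n$.

Suppose that $\lambda_Y=\lambda$.  Then $e(Y)\le1$ by
Lemma~\ref{l:kill} and \eqref{e:increasing}.  Moreover, every element
of $S_Y$ has a coefficient in $g_Y$ with a pole at $\lambda$.  For if
$t$ is a word of support $Y$, then $tvt=t$ in $S$ whenever
$\supp v\subseteq Y$.  So for real $z>\lambda$ the coefficient of $t$
is at least $z^2\langle t\rangle^2/(z-\lambda)$.  It follows that
$E_r=1$.  Lemma~\ref{l:kill} also gives $E_j\le2E_{j-1}$ for $j>r$.

For $a,b\in X$, call the part of $g_X$ coming from words with
$\alpha(u)=a$ and $\beta(u)=b$ its \emph{$(a,b)$-part}.  The words
contributing to the $(a,a)$-part are $u_0au_1$ and $u_0avau_1$, where
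$u_0,u_1$ have support $X-a$ and $\supp v\subseteq X$.  In the
coordinates $(u_0,u_1)$, this part is
\begin{equation}\label{e:aa}
\Bigl(w_a+\frac{w_a^2}{z-\lambda_X}\Bigr)g_{X-a}\otimes g_{X-a}
=w_a\,\frac{z-\lambda_{X-a}}{z-\lambda_X}\;g_{X-a}\otimes g_{X-a}.
\end{equation}
It has a simple pole at $\lambda$ if $\lambda_{X-a}=\lambda$.  It also
shows that $e(X)\ge2e(X-a)$ if $\lambda_{X-a}>\lambda$.

Thus $E_{r+1}\in\{1,2\}$, and this value is attained at a set $X$ of
size $r+1$ with $\lambda_X>\lambda$.  (If $e(X)=2$, then $X$ must
properly contain a set $Y$ with $\lambda_Y=\lambda$.)  Enlarging $X$
one letter at a time, we obtain
\begin{equation}\label{e:double}
E_j=2^{j-r-1}E_{r+1}\qquad(r+1\le j\le n),
\end{equation}
with the maximum attained at a $j$-element set whose eigenvalue exceeds
$\lambda$.

We next show that $E_{r+1}=2$ exactly when $(*)$ holds.  Suppose that
$\abs X=r+1$ and $e(X)=2$, so that $\lambda_X\ne\lambda$.  By
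\eqref{e:aa}, the double pole occurs in an $(a,b)$-part with $a\ne b$.
The words with $\alpha(u)=a$ contribute
$w_a\,g_{X-a}\,a\,(z-w_{\le X})^{-1}$.  For $c\in S_X$, the function
$c(z-w_{\le X})^{-1}$ has at most a simple pole at $\lambda$, by
Lemmas~\ref{l:kill} and~\ref{l:resolvent}.  Hence $g_{X-a}$ has a pole,
which forces $\lambda_{X-a}=\lambda$.  By symmetry
$\lambda_{X-b}=\lambda$.  If $r=1$, the $(a,b)$-part is
$w_aw_bz^{-2}(z-\lambda_X)^{-1}ba$, which has no pole at $\lambda=w_a$.
So $r\ge2$, and $(*)$ holds.

Conversely, assume $(*)$, and write $Y=X-a$ and $Y'=X-b$.  Choose a
word $s$ of support $Y$ that ends in $b$.  Since $r\ge2$, we can choose
a word $t$ of support $Y'$ that does not begin with $a$.  Let $u$ be
any word equal to $sabt$ in $S$.  Then $u_0$ ends in $b$.  If the last
$b$ of $u$ preceded its first $a$, then $u_1$ would begin with $a$,
which is impossible.  Therefore $u=u_0avbu_1$, with $u_0=s$ and $u_1=t$
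in $S$ and with $\supp v\subseteq X$.  All such words are equal to
$sabt$.  So the coefficient of $sabt$ in $g_X$ is
$w_aw_b/(z-\lambda_X)$ times the coefficients of $s$ in $g_Y$ and of
$t$ in $g_{Y'}$.  It has a double pole at $\lambda$.  With
\eqref{e:double}, this determines $E_n$.

Finally, let $r\le n-2$.  By Lemma~\ref{l:kill}, the blocks of $P$ have
size at most $E_{n-1}=E_n/2$.  Choose $a$ such that $Y=[n]-a$ has
$e(Y)=E_{n-1}$ and $\lambda_Y>\lambda$.  Choose a chamber $c$ beginning
with $a$.  Then $\alpha(uc)=a$ exactly when either $\supp u=Y$, or
$\supp u=[n]$ and $\alpha(u)=a$.  With $\Psi$ defined as in
Section~\ref{s:sharp} for $X=[n]$, we get
\[
\Psi\bigl((z-w)^{-1}c\bigr)=\Bigl(1+\frac{w_a}{z-1}\Bigr)g_Y
=\frac{z-\lambda_Y}{z-1}\,g_Y.
\]
This has a pole of order $E_{n-1}$ at $\lambda$, as required.
\end{proof}

\section{Semisimplicity}\label{s:semisimple}

We now prove Theorem~\ref{t:criterion}.  For $K=\R$ it is clear that
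(i) implies (iii).  We show that (i) implies (ii), that (iii) implies
(ii) when $K=\R$, and that (ii) implies (i).

\subsection{Necessity}\label{sub:necessity}

Assume (i), or assume $K=\R$ and (iii).  All computations here take
place among the operators on $V$.  Each $x\in S$ is diagonalizable and
has finitely many powers, so $x^{m+1}=x$ for some $m\ge1$.  Thus $S$ is
a union of groups.  If $K=\R$, then $x^3=x$, so these groups have
exponent at most $2$.

Fix a component $S_X$.  For each idempotent $a\in S_X$, consider the
idempotent
\begin{equation}\label{e:eps}
\eps_a=a-\frac1{\abs{G_a}}\sum_{g\in G_a}g
=\frac1{\abs{G_a}}\sum_{g\in G_a}(a-g).
\end{equation}
We claim that $\eps_a$ is independent of $a$.  By \eqref{e:link} and
left-right symmetry, it suffices to show that $\eps_a=\eps_b$ when
$ab=a$ and $ba=b$.  In this case $g\mapsto bg$ is a bijection
$G_a\to G_b$, so $\eps_b=b\eps_a$.  Put $\delta=b-a$.  Then
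$a\delta=b\delta=0$, and we must show that $\delta\eps_a=0$.

For a subgroup $H\le G_a$, put
\[
\sigma=\sum_{g\in H}g,\qquad\eta=a-\frac{\sigma}{\abs H},\qquad
v=\delta+\sigma=b+\sum_{g\in H,\ g\ne a}g.
\]
We have $\sigma\eta=0$ and $v\delta=0$.  Hence $v\eta=\delta\eta$ and
$v^2\eta=0$.  If $v$ is diagonalizable, it follows that
$\delta\eta=0$.

Under (i), $v$ is diagonalizable, and we take $H=G_a$.  Under (iii), we
take $H=\{a,g\}$ for each $g\ne a$ in $G_a$.  Then $v=b+g$ is
diagonalizable, so $\delta(a-g)=0$.  In both cases $\delta\eps_a=0$,
and the claim follows.

Write $\eps$ for the common value of the $\eps_a$.  Every element of
$S_X$ lies in some $G_a$ and so commutes with $\eps$.  Put $V_1=\eps V$
and $V_2=(1-\eps)V$.

On $V_1$ all idempotents of $S_X$ act as the identity.  Hence each
$x\in S_X$ acts as $axa$, and $S_X$ acts through a quotient of $G_a$.
If $K=\R$, this is a group of commuting involutions, and its span is a
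product of copies of $\R$.  If $K=\CC$, note that $\sum_{g\in G_a}g$
vanishes on $V_1$.  So every element of the span is a nonnegative
combination of elements of $G_a$, and is diagonalizable by (i).  The
span is then a semisimple algebra without nonzero nilpotents, hence a
product of division algebras.

On $V_2$ each $g\in G_a$ acts as $a$, because $(a-g)\eps=a-g$.  So
$S_X$ acts on $V_2$ as a rectangular band.  Let $x,y\in S_X$ and
$v=x+y$.  On $V_2$ we have
\[
(x-y)^2=x+y-xy-yx=2v-v^2,
\]
and this operator is killed by left multiplication by $x$ and by $y$.
Thus $v^2(2-v)=0$.  Since $v$ is diagonalizable, $v(2-v)=0$.  This says
that $(x-y)^2=0$ on $V_2$, and (ii) is proved.

\subsection{Sufficiency}

Assume (ii).  For each $X$, the group acting on $V_1$ has a fixed
subspace with an invariant complement.  Move that fixed subspace to
$V_2$; condition (ii) still holds.  The element \eqref{e:eps} is now
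the projection onto $V_1$ along $V_2$.

Let $I_X$ be the annihilator of $V$ in $\R S_X$.  Then
$I=\bigoplus_XI_X$ is a homogeneous ideal of $\R S$, and $V$ is a
module over the graded algebra $A=\R S/I$.  The homogeneous part $A_X$
is isomorphic to the span of the operators in $S_X$.

Let $w$ be a probability distribution.  We prove by induction on
$X\in L_w$ that the minimal polynomial of $w_{\le X}$ in $A$ has simple
roots, all lying in $K$.  The greatest element of $L_w$ then gives (i).

Let $q$ be the least common multiple of the minimal polynomials of the
$w_{\le Y}$ with $Y<X$ in $L_w$.  By induction, $q$ has simple roots in
$K$.  The eigenvalues of $w_{\le Y}$ have absolute value at most its
$\ell^1$-norm $\lambda_Y$.  The inequality \eqref{e:increasing} holds
here with the same proof, so $q(\lambda_X)\ne0$.  Therefore
$f=(z-\lambda_X)q$ has simple roots in $K$.

Let $\eps\in A_X$ be the projection onto $V_1$.  It is central in
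$A_X$.  Since $A_X$ is an ideal of $A_{\le X}$, we have
$\eps y=\eps y\eps=y\eps$ for all $y\in A_{\le X}$.  We can therefore
treat $\eps w_{\le X}$ and $(1-\eps)w_{\le X}$ separately.

The first lies in $\eps A_X$, which is a product of copies of $\R$ or
of division algebras, according to $K$.  So its minimal polynomial $m$
in that algebra has simple roots in $K$.

For the second, write $\bar x=(1-\eps)x$ for $x\in S_X$.  These
elements form a rectangular band.  As in \eqref{e:delete}, we have
$\bar xy\bar c=\bar x\bar c$ for $x,c\in S_X$ and $\supp y\le X$.  Put
\[
\rho=(1-\eps)f(w_{\le X}).
\]
By Lemma~\ref{l:top}, $(1-\eps)q(w_{\le X})$ is a linear combination of
the $\bar x$, and hence so is $\rho$.  The proof of Lemma~\ref{l:kill}
gives $\rho\bar c=\bar c\rho=0$ for any $c\in S_X$.

The relations $(\bar x-\bar c)^2=0$ and $\bar c\bar x\bar c=\bar c$ can
be combined as
\[
\bar x=\bar x\bar c+\bar c\bar x-\bar c\bar x\bar c.
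\]
This equation is linear in $\bar x$, so it holds with $\rho$ in place
of $\bar x$.  We conclude that $\rho=0$.

Thus $\lcm(m,f)$ annihilates $w_{\le X}$, and it has simple roots in
$K$.  This completes the induction and the proof of
Theorem~\ref{t:criterion}.  \qed

\subsection{Proof of the corollaries}

For Corollary~\ref{c:class}, it is enough to consider the action of $S$
on itself, since $\R S$ is a faithful $\R S$-module.  So let $V=\R S$.

If the components are as stated, then (ii) holds.  For a left-zero or
right-zero component take $V_1=0$.  For a group with identity $a$ take
$V_1=aV$ and $V_2=(1-a)V$.  Here we use that the real group algebra of
an elementary abelian $2$-group is a product of copies of $\R$, that of
an abelian group is a product of fields, and
$\R Q_8\cong\R^4\times\mathbb H$.

Conversely, suppose that all walks are diagonalizable, and fix a
component $S_X$.  By Section~\ref{sub:necessity}, the elements
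$\eps_a\in\R S$ all coincide.  If every $G_a$ is trivial, then $S_X$ is
a rectangular band in which $x+y=xy+yx$ holds in $\R S$.  This fails if
$x$ and $y$ differ in both coordinates.  So $S_X$ is a left-zero or
right-zero semigroup.

If some $G=G_a$ is nontrivial, then $\eps_a$ is nonzero and supported
on $G$.  Since the groups are disjoint, $S_X=G$.  For $K=\R$ we have
already seen that $G$ has exponent $2$.  For $K=\CC$, the algebra
$\R G\cong\R\times\eps\,\R G$ is a product of division algebras, so all
its idempotents are central.  Applying this to the averages of
subgroups shows that every subgroup of $G$ is normal.  By the
Dedekind--Baer theorem \cite[Section~12.5]{Ha}, $G$ is abelian or has
the form $Q_8\times(\mathbb Z/2)^m\times O$, with $O$ abelian of odd
order.  In the latter case $O$ is trivial, since otherwise $\R G$ would
have a factor $\mathbb H\otimes_\R\CC\cong M_2(\CC)$.  This proves
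Corollary~\ref{c:class}.

For Corollary~\ref{c:set}, apply Theorem~\ref{t:criterion} to the image
of $S$ acting on $\R\Omega$.  An invertible idempotent is the identity,
so (ii) says just that $x+y=xy+yx$ on $\R\Omega$ whenever the images of
$x$ and $y$ have equal support.  Replacing $x,y$ by $xyx,yxy$, we may
assume that they have equal support in $S$.  Evaluating at
$s\in\Omega$ gives the stated condition.  \qed

\begin{thebibliography}{99}

\bibitem{ASST} A. Ayyer, A. Schilling, B. Steinberg, and N. M.
Thi\'ery, \emph{Markov chains, $\mathcal R$-trivial monoids and
representation theory}, Internat. J. Algebra Comput. \textbf{25}
(2015), 169--231.

\bibitem{BHR} P. Bidigare, P. Hanlon, and D. Rockmore, \emph{A
combinatorial description of the spectrum for the Tsetlin library and
its generalization to hyperplane arrangements}, Duke Math. J.
\textbf{99} (1999), 135--174.

\bibitem{Br1} K. S. Brown, \emph{Semigroups, rings, and Markov chains},
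J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{Br2} K. S. Brown, \emph{Semigroup and ring theoretical methods
in probability}, Fields Inst. Commun., vol.~40, Amer. Math. Soc., 2004,
pp.~3--26.

\bibitem{BD} K. S. Brown and P. Diaconis, \emph{Random walks and
hyperplane arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{CP} A. H. Clifford and G. B. Preston, \emph{The algebraic
theory of semigroups}, vol.~I, Amer. Math. Soc., 1961.

\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Quasi-hereditary
algebras}, Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem{GP} J. A. Gerhard and M. Petrich, \emph{Varieties of bands
revisited}, Proc. London Math. Soc. (3) \textbf{58} (1989), 323--350.

\bibitem{GR} J. A. Green and D. Rees, \emph{On semi-groups in which
$x^r=x$}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 35--40.

\bibitem{Ha} M. Hall, \emph{The theory of groups}, Macmillan, 1959.

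\bibitem{KW} M. Kufleitner and P. Weil, \emph{On the lattice of
sub-pseudovarieties of DA}, arXiv:0904.2893.

\bibitem{RS} J. Rhodes and A. Schilling, \emph{Unified theory for
finite Markov chains}, arXiv:1711.10689.

\bibitem{St1} B. Steinberg, \emph{M\"obius functions and semigroup
representation theory II: Character formulas and multiplicities}, Adv.
Math. \textbf{217} (2008), 1521--1557.

\bibitem{St2} B. Steinberg, \emph{A simple proof of Brown's
diagonalizability theorem}, arXiv:1010.0716.

\bibitem{St3} B. Steinberg, \emph{Quiver presentations for band
algebras are defined over the integers}, arXiv:2601.06587.

\bibitem{Wi} S. L. Wismath, \emph{The lattices of varieties and
pseudovarieties of band monoids}, Semigroup Forum \textbf{33} (1986),
187--198.

\end{thebibliography}

\end{document}
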